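# Short proofs of the time–space trade-offs for longest common extensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, complete proof of the three trade-offs of Bille, Gørtz, Sach and Vildhøj for longest common extension queries. Its only algorithmic tools are polynomial hashing, radix sort and range minima. The hardest part, the Las Vegas bound, follows from one observation: if the fingerprint test is monotone in the length, then it is exact. We also give a new elementary proof of the stronger modern form of that part, which has O(n/τ) space, O(τ) query time and a deterministic linear-time construction. That proof uses neither hashing nor locally consistent parsing.

## 1. Introduction

Let T[0..n) be a read-only string, and let L(i,j) be the length of the longest common prefix of its suffixes starting at i and j. Space is counted in words and excludes T.

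**Theorem 1** (Bille, Gørtz, Sach, Vildhøj [1]). *Let 1 ≤ τ ≤ n and let c > 0 be a constant. There are data structures that compute L = L(i,j) within the following bounds.*

| | space | query time | preprocessing time | preprocessing space |
|---|---|---|---|---|
| (i) deterministic | O(n/√τ) | O(τ) | O(n²/√τ) | O(n/√τ) |
| (ii) Monte Carlo | O(n/τ) | O(τ log(2+L/τ)) | O(n) | O(n/τ) |
| (iii) Las Vegas | O(n/τ) | O(τ log(2+L/τ)) | O(n log n) | O(n) |

*In (ii), with probability at least 1−n⁻ᶜ, all queries are answered correctly. In (iii), all answers are always correct, and the preprocessing time bound holds with probability at least 1−n⁻ᶜ. All other bounds are worst-case.*

As in [1], the L in the time bound is the value returned. The "2+" only makes the bound meaningful when L ≤ τ.

### Previous results

Bille et al. [2] improved the trade-off to O(n/τ) space and O(τ) query time, with slower preprocessing. Linear-time constructions in small space were then given by Gawrychowski and Kociumaka [4] (Monte Carlo) and by Birenzwige, Golan and Porat [5] (Las Vegas). Kosolobov and Sivukhin [7] gave a deterministic construction in O(n/τ) space and O(n log n / log(n/τ)) time. The last two results assume n/τ = Ω(log² n). With O(n) working space, a deterministic linear-time construction follows from the synchronizing sets of Kempa and Kociumaka [6]; see also [8].

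These results use fingerprints or locally consistent sampling, and their proofs are considerably more involved than Theorem 1 requires. Without those two tools, the best query time I know of in O(n/τ) space is O(τ·min{log τ, log(n/τ)}), due to Tanimura et al. [3].

Simpler substitutes for some steps of [1] appear in work on other problems, and I use them. Grabowski and Bieniecki [10] sample with two coprime steps to find maximal exact matches. Sampled prefix fingerprints are used in [2, 9]. Prezza [9] verifies fingerprints by sorting instead of with dictionaries. Induction over doubling lengths is used in [1] and goes back to [12].

### What is new

**A short proof of all of Theorem 1 (Sections 2–5).** It compares with the original as follows.

| part | proof in [1] | proof here |
|---|---|---|
| (i) | Colbourn–Ling difference covers, compact trie, nearest common ancestors | Chinese remainder theorem, radix sort, range minima |
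| (ii) | recursive search with three alignment cases | one search with no cases |
| (iii) | Aho–Corasick automaton, two dynamic dictionaries for different ranges of τ, a minimal counterexample among triples | one implication, tested by radix sort |

The implication is Lemma 3, which I have not seen stated before. It replaces the comparison of both halves of two substrings by a monotonicity condition on a single pair of positions. Parts (i) and (ii) combine known ideas. The saving over [1] is large. The saving over a proof assembled from [2, 9, 10] is modest and lies mainly in Lemma 3.

**An elementary proof of the stronger trade-off (Section 6).**

**Theorem 2.** *For 1 ≤ τ ≤ n there is a data structure of O(n/τ) words with O(τ) query time that can be built deterministically in O(n) time and space.*

This implies Theorem 1(iii) with no randomness and nothing to verify. The bounds are known through [6], but to my knowledge the proof is new. It removes the logarithmic loss in [3] by 3-colouring a nearest-neighbour graph. Sections 2–5 do not depend on it.

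## 2. Conventions and a standard fact

We use a word RAM with Θ(log n)-bit words and assume n ≥ 2. Letters are integers in [1,σ], where σ is polynomial in n. We round τ down to a power of two, which changes all bounds by constant factors.

Since L(i,i) = n−i, we need only consider i ≠ j. Put T[x] = 0 for x ≥ n. Then L(i,j) is the least d with T[i+d] ≠ T[j+d].

**Fact 1.** *Suppose we are given m suffixes in lexicographic order, with the value of L for each pair of neighbours. After O(m) preprocessing time and space, we can compute L for any two of them from their ranks in O(1) time.*

Strings with a given prefix are consecutive in sorted order. So the answer is the minimum of a range in the array A of neighbour values, and range minima take O(1) time after linear preprocessing [13].

For completeness, here is the folklore range-minimum structure. Let w = ⌈log₂ m⌉.

- For each r, store a w-bit mask marking those q ∈ (r−w, r] with A[q] = min A[q..r]. A range of length at most w ending at r has its minimum at its first marked position. A lookup table of size 2ʷ = O(m) finds that position.
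- Store the minimum of each range [xw, (x+2ᵏ)w) inside the array. There are O(m) such ranges.

Every range is a union of at most two ranges of each kind. Building this naively takes O(m²) time and O(m) space, which already suffices for Theorem 1.

## 3. Proof of (i)

Let t = ⌈√τ⌉. Sample the positions in [0,n) that are divisible by t or by t+1. Their number is m = Θ(n/√τ), so m = Ω(√n).

Radix sort the sampled suffixes as strings of length n, writing each letter as O(1) digits in base ⌈√n⌉. This takes O(n) passes, each using O(m) time and space. Compute L for neighbours by direct comparison and apply Fact 1. Keep the rank of each sampled position x in one of two arrays, indexed by x/t or x/(t+1). The total cost is O(mn) time and O(m) space.

To answer a query, do the following for d = 0, 1, 2, ….

1. If T[i+d] ≠ T[j+d], return d.
2. Otherwise, if t divides i+d and t+1 divides j+d, return d + L(i+d, j+d), using Fact 1.

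Since t and t+1 are coprime, the Chinese remainder theorem shows that this stops at some d < t(t+1) = O(τ). ∎

## 4. Proof of (ii)

Fix a prime p > max(σ, 2nᶜ⁺³) of polynomial size, and choose b uniformly modulo p. Working modulo p, define the Karp–Rabin fingerprints [11]

$$F(0)=0,\qquad F(x+1)=bF(x)+T[x],$$

$$h(i,\ell)=\sum_{k=0}^{\ell-1}T[i+k]\,b^{\ell-1-k}=F(i+\ell)-b^{\ell}F(i).\tag{1}$$

Call b *good* if, for all i, j ≥ 0 and all powers of two ℓ < n,

$$h(i,\ell)=h(j,\ell)\ \Longrightarrow\ T[i..i+\ell)=T[j..j+\ell).$$

Positions beyond n behave exactly like position n, so at most n² pairs {i,j} matter. If the two substrings differ, then h(i,ℓ)−h(j,ℓ) is a nonzero polynomial in b of degree less than ℓ, so it has fewer than ℓ roots. The lengths ℓ sum to less than 2n. Hence fewer than 2n³ values of b are not good, and b is good with probability at least 1−n⁻ᶜ.

**Structure.** Store p, b, the values F(x) for the multiples x < 3n of τ, and the powers $b^\ell$ for ℓ = τ, 2τ, 4τ, … below n. One pass and repeated squaring compute them in O(n) time and O(n/τ) space. Any F(x) with x < 3n is fewer than τ steps of the recurrence away from a stored value. So (1) gives h(i,ℓ) for these lengths in O(τ) time.

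**Query.**

```
ℓ ← τ;  d ← 0
while ℓ < n and h(i,ℓ) = h(j,ℓ):  ℓ ← 2ℓ
while ℓ > τ:
    ℓ ← ℓ/2
    if h(i+d,ℓ) = h(j+d,ℓ):  d ← d+ℓ
repeat τ times:  if T[i+d] = T[j+d]:  d ← d+1
return d
```

Every tested length is below n, and d+ℓ < 2n throughout both while loops. So the stored values suffice.

Suppose b is good. The first loop ends with L < ℓ ≤ max(τ, 2L). The second maintains d ≤ L < d+ℓ and ends with ℓ = τ. The final scan therefore returns L. The query makes O(log(2+L/τ)) tests, each in O(τ) time.

The time bound in terms of the returned value holds for every b. Indeed, if the first loop ends at a length ℓ* > τ, then the second loop begins by repeating the last successful test, so the returned value is at least ℓ*/2. ∎

## 5. Proof of (iii)

It suffices to decide whether b is good.

**Lemma 3 (monotone implies exact).** *The base b is good if and only if, for all i, j ≥ 0 and all powers of two ℓ with 2ℓ < n,*

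$$h(i,2\ell)=h(j,2\ell)\ \Longrightarrow\ h(i,\ell)=h(j,\ell).\tag{2}$$

*Proof.* A good b satisfies (2), because equal strings have equal first halves.

Conversely, assume (2) and induct on the length. Length 1 has no collisions because p > σ. Suppose h(i,2ℓ) = h(j,2ℓ). By (2), the first halves have equal fingerprints. So do the second halves, because

$$h(x+\ell,\ell)=h(x,2\ell)-b^{\ell}h(x,\ell).$$

By induction, both pairs of halves are equal as strings. ∎

To test (2), temporarily store F(x) for all x < 3n, so that each fingerprint costs O(1) time. For each ℓ, radix sort the positions 0, …, n by h(·,2ℓ), and check (2) for neighbours in the sorted list. This suffices because equal keys are consecutive. The keys have O(1) digits in base n, so the whole test takes O(n log n) worst-case time and O(n) space.

Draw b until it passes, and then build the structure of Section 4. That structure is always correct, and the first draw passes with probability at least 1−n⁻ᶜ. This completes the proof of Theorem 1. ∎

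*Remark on the prime.* Like [1], we treat p as given, since it does not depend on the text. Random trials with the Miller–Rabin test find it with high probability, in polylogarithmic time and O(1) words. Lemma 3 does not use primality, so (iii) remains error-free even if this search returns a composite number.

## 6. Proof of Theorem 2

We move the query into ever shorter windows, as in [3]. The new step is to discard a third of the windows each time their length is halved. The space then forms a geometric series.

In this section, all sets of positions are implicitly intersected with [0,n).

### Two moves and a lemma

A *best match* of x in a set X is an x′ ∈ X that maximizes L(x,x′). We always store the value L(x,x′) together with x′. We rewrite a query by two moves.

- **Advance.** If 0 ≤ d < L(i,j), then L(i,j) = d + L(i+d, j+d).
- **Jump** [2]. If j ∈ X and i′ is a best match of i in X, then L(i,j) = min{L(i,i′), L(i′,j)}.

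In the second identity, "≥" holds for any three strings. For "≤", note that both i′ and j share their first L(i,j) letters with i. In particular L(i′,j) ≥ L(i,j), so a jump never decreases the value of L on the current pair.

Nearby positions are handled by periodicity, as in [2]. The statement we need has a direct proof.

**Lemma 4.** *If 0 < d, q < t and L(u,u−q) ≥ L(u,u−d) ≥ t, then L(u,u−q) = L(u,u−d).*

*Proof.* Suppose not, and put e = u + L(u,u−d). Then e < n, and

- T[x] = T[x−q] for u ≤ x ≤ e,
- T[x] = T[x−d] for u ≤ x < e.

Both e−q and e−d lie in [u,e). Hence T[e] = T[e−q] = T[e−q−d] = T[e−d], which contradicts the definition of e. ∎

### The structure

A *level* (S,t) consists of a power of two t ≤ τ and a set S of *anchors*, all congruent modulo τ. The *window* of an anchor u is (u−t, u], so the windows of a level are disjoint. The first level has t = τ, and its anchors are the multiples of τ.

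If t = 1, the level is the last one, and we store the structure of Fact 1 for S. Otherwise, for each u ∈ S we store:

- λ(u), the maximum of L(u,x) over the positions x ≠ u in the window of u;
- π(u), a best match of u in the union of the other windows.

Draw an arc from u to the anchor whose window contains π(u). This graph has out-degree at most one and no loops. Each component is therefore a tree, or a cycle with trees attached, and can be properly 3-coloured in linear time. Delete a largest colour class from S and call the remainder K. Then

$$|K|\le\tfrac23|S|,\qquad\text{and if }u\notin K,\text{ then }\pi(u)\text{ lies in the window of an anchor in }K.\tag{3}$$

Split (−t, t] into the four intervals $I_r=(r-t/2,\,r]$, where r ∈ {−t/2, 0, t/2, t}. For each u ∈ S and each r we also store:

- $\rho_r(u)$, a best match of u in $K+I_r$.

The next level is (K+t, t/2). Each best match carries a pointer to the anchor of the interval in which it was found, and each u ∈ K points to u+t in the next level. Entries whose candidate set is empty are omitted. They are never needed, because the other query position will always be a candidate.

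We store O(1) words per anchor. By (3), all levels together have at most 3⌈n/τ⌉ anchors. So the space is O(n/τ).

### The query

First compare up to 5τ letters directly. If no mismatch is found, the following invariant holds at the first level:

> The positions i and j lie in the windows of known anchors u and v, and L(i,j) ≥ 5t.

Whenever i = j, the current query has answer n−i. At the last level both positions are anchors, and Fact 1 gives the answer. At any other level, assume by symmetry that u−i ≤ v−j, and proceed as follows.

1. Advance until i = u. The position j is still in the window of v.
2. If u = v, the current query has answer λ(u), by Lemma 4. Stop.
3. Otherwise j lies in another window, so jumping from i to π(u) is valid. Do so if u ∉ K. By (3), i now lies in the window of some u′ ∈ K, whether or not we jumped.
4. Advance until j = v. Now i ∈ u′ + (−t, t], so $i\in u'+I_r$ for some r. Jump from j to $\rho_r(v)$.
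5. Both positions now lie in $K+I_r$. Advance by t−r. They then lie in K + (t/2, t].

Steps 1 and 4 together advance by less than t, and step 5 advances by at most 3t/2. Jumps do not decrease L. So every advance is valid, step 2 has L(i,j) ≥ t as Lemma 4 requires, and L(i,j) ≥ 5t/2 at the end. The last inequality also shows that the two new anchors are below n. Thus the invariant holds at level (K+t, t/2).

Each level takes O(1) time. We recover the original answer by keeping the total advance and a running minimum. The query time is O(τ + log τ) = O(τ).

### The construction

Sort all suffixes and compute L for neighbours, which takes O(n) time and space [14, 15]. Fact 1 then gives any value of L in O(1) time during preprocessing.

Level (S,t) involves only positions in U = S + (−t, 2t]. The corresponding set for the next level is contained in K + (t/2, 2t] ⊆ U. So we obtain each U in suffix order by filtering the previous list.

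A best match of x in X is x itself if x ∈ X. Otherwise it is the predecessor or the successor of x in X in suffix order. The entries of a level are therefore found as follows.

- For each r, two sweeps over U find $\rho_r(u)$ for all u.
- For π(u), list the union of the windows in suffix order. Walk from u in both directions, skipping the fewer than t other positions of its own window.
- For λ(u), evaluate L fewer than t times.

At the last level, S is obtained in suffix order from U, as Fact 1 requires.

Each level thus costs O(t|S|) time. This quantity is O(n) at the first level and shrinks by a factor of at least 3 from each level to the next. The total is O(n). ∎

## References

1. P. Bille, I. L. Gørtz, B. Sach, H. W. Vildhøj. Time–space trade-offs for longest common extensions. *J. Discrete Algorithms* 25 (2014), 42–50. arXiv:1211.0270.
2. P. Bille, I. L. Gørtz, M. B. T. Knudsen, M. Lewenstein, H. W. Vildhøj. Longest common extensions in sublinear space. CPM 2015. arXiv:1504.02671.
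3. Y. Tanimura, T. I, H. Bannai, S. Inenaga, S. J. Puglisi, M. Takeda. Deterministic sub-linear space LCE data structures with efficient construction. CPM 2016. arXiv:1601.07670.
4. P. Gawrychowski, T. Kociumaka. Sparse suffix tree construction in optimal time and space. SODA 2017.
5. O. Birenzwige, S. Golan, E. Porat. Locally consistent parsing for text indexing in small space. SODA 2020.
6. D. Kempa, T. Kociumaka. String synchronizing sets: sublinear-time BWT construction and optimal LCE data structure. STOC 2019. arXiv:1904.04228.
7. D. Kosolobov, N. Sivukhin. Construction of sparse suffix trees and LCE indexes in optimal time and space. CPM 2024. arXiv:2105.03782.
8. J. Ellert, T. Kociumaka. Time-optimal construction of string synchronizing sets. STACS 2026. arXiv:2602.11324.
9. N. Prezza. In-place sparse suffix sorting. SODA 2018. arXiv:1608.05100.
10. S. Grabowski, W. Bieniecki. copMEM: finding maximal exact matches via sampling both genomes. arXiv:1805.08816.
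11. R. M. Karp, M. O. Rabin. Efficient randomized pattern-matching algorithms. *IBM J. Res. Dev.* 31 (1987).
12. R. M. Karp, R. E. Miller, A. L. Rosenberg. Rapid identification of repeated patterns in strings, trees and arrays. STOC 1972.
13. M. A. Bender, M. Farach-Colton. The LCA problem revisited. LATIN 2000.
14. J. Kärkkäinen, P. Sanders, S. Burkhardt. Linear work suffix array construction. *J. ACM* 53 (2006).
15. T. Kasai, G. Lee, H. Arimura, S. Arikawa, K. Park. Linear-time longest-common-prefix computation in suffix arrays and its applications. CPM 2001.
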